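# Burch rings and the second syzygy of the residue field: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao, Kobayashi and Takahashi proved that a local ring which is not a field is Burch of depth zero exactly when its residue field $k$ is a direct summand of $\Omega^2k$. We give a one-page proof by matching the two conditions one element at a time. The key observation is that an alternating matrix with at most one nonzero row is zero.

## 1. The theorem, earlier work, and what is new

Rings are commutative and noetherian, modules are finitely generated, and $\Omega^i$ denotes the $i$th syzygy in a minimal free resolution.

An ideal $I$ of a local ring $(S,\mathfrak n)$ is *Burch* if $\mathfrak n(I:\mathfrak n)\ne\mathfrak nI$. This condition originates in [B]. A local ring $R$ is *Burch of depth zero* if $\widehat R\cong S/I$ for some regular local ring $S$ and some Burch ideal $I$. Depth zero is automatic here, since $(I:\mathfrak n)\neq I$.

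The main theorem of [DKT] is the following.

**Theorem A** ([DKT, Theorem 4.1]). *Let $(R,\mathfrak m,k)$ be a local ring that is not a field. Then $R$ is Burch of depth zero if and only if $k$ is a direct summand of $\Omega^2_Rk$.*

We prove it together with its form for ideals.

**Theorem B.** *Let $(S,\mathfrak n,k)$ be a local ring, $I\subsetneq\mathfrak n$ an ideal, and $R=S/I$. If $I$ is Burch, then $k$ is a direct summand of $\Omega_R^2k$. If $S$ is regular, the converse holds.*

The introduction of [DKT] (Theorem 1.2) announces Theorem 4.1 in this form, but omits the regularity hypothesis. It cannot be omitted: for $S=k[t]/(t^2)$, the ideal $I=0$ is not Burch, although $\Omega^2_Sk\cong k$.

### Earlier work

The only complete proof I know is that of [DKT]. It has four parts.

1. Independence of the presentation $S/I$ comes from a Koszul homology formula for an invariant of Choi (Proposition 2.5 and Corollary 2.6).
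2. The summand is produced by a splitting theorem (Proposition 3.4). The case needed is due to Kustin and Vraciu [KV, Lemma 4.1].
3. For the converse when $(I:\mathfrak n)\not\subseteq\mathfrak n^2$, the ring is decomposed as a fibre product. Choi's invariant is then computed from a formula for the Betti numbers of $k$ over fibre products (Lemma 6.14).
4. For the converse when $(I:\mathfrak n)\subseteq\mathfrak n^2$, the snake lemma is combined with a quoted result on the $\mathfrak n$-adic filtration of $\Omega_S^2k$.

Later work of Dao and Eisenbud [DE], and of DeBellevue and Miller, finds $k$ as a summand of all high syzygies of nonfree modules under a stronger Burch condition. This account of the later literature is from memory, and I could not search it for other proofs.

### What is new

The new step is the converse half of the Lemma in Section 3. It tests only vectors with a single nonzero coordinate, and for these one short argument replaces both parts 3 and 4. There is no case distinction, fibre product, numerical invariant or filtration theorem. Part 1 becomes a consequence of Theorem B, and part 2 reduces to one dot product.

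The socle criterion below and the idea of lifting a relation to $S$ both occur in [DKT]. The dot product is the computation underlying the Kustin–Vraciu lemma. No result of either paper is assumed.

Apart from basic properties of completions and minimal resolutions, we quote only these textbook results [M, §§14, 29]:

* A complete local ring is a quotient of a regular local ring (Cohen).
* If $(S,\mathfrak n)$ is regular, then minimal generators of $\mathfrak n$ form a regular sequence, and $S/(y)$ is regular for every $y\in\mathfrak n\setminus\mathfrak n^2$.

## 2. Two standard facts

Write $e_1,\dots,e_n$ for standard basis vectors, and $x\cdot v=\sum_j x_jv_j$.

**Fact 1 (socle criterion).** *Over a local ring $(R,\mathfrak m,k)$, a module $N$ has $k$ as a direct summand if and only if $\operatorname{Soc}N\not\subseteq\mathfrak mN$.*

Indeed, a generator of such a summand lies in $\operatorname{Soc}N\setminus\mathfrak mN$. Conversely, given $z$ in this set, a linear form on $N/\mathfrak mN$ taking the class of $z$ to $1$ splits the map $k\to N$, $1\mapsto z$.

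The condition is unaffected by completion, by faithful flatness. If $R$ is not a field, it is also unaffected by adding a free summand to $N$, because $\operatorname{Soc}R\subseteq\mathfrak m$.

**Fact 2 (Koszul relations).** *If $x=(x_1,\dots,x_n)$ is a regular sequence in $S$ and $v\in S^n$ satisfies $x\cdot v=0$, then*
$$v=\sum_{j<l}c_{jl}(x_le_j-x_je_l)$$
*for some $c_{jl}\in S$. Equivalently, $v=Cx$ for a matrix $C=(c_{jl})$ that is alternating: $c_{lj}=-c_{jl}$ and $c_{jj}=0$.*

Indeed, regularity gives $v_n=\sum_{j<n}d_jx_j$ for some $d_j\in S$. Subtracting $\sum_{j<n}d_j(x_je_n-x_ne_j)$ from $v$ leaves a relation on $x_1,\dots,x_{n-1}$, and induction applies.

## 3. The proof

Let $S$, $I$ and $R$ be as in Theorem B. Put $\mathfrak m=\mathfrak n/I$, and let bars denote reduction modulo $I$. Choose minimal generators $x=(x_1,\dots,x_n)$ of $\mathfrak n$, and set
$$Z=\ker\bigl(R^n\xrightarrow{\ \bar x\ }\mathfrak m\bigr)=\{\bar v : v\in S^n,\ x\cdot v\in I\}.$$

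**Lemma.** *For all $a\in S$ and $1\le i\le n$,*
$$\bar ae_i\in\mathfrak mZ\quad\Longrightarrow\quad ax_i\in\mathfrak nI.$$
*If $S$ is regular and $I\subseteq\mathfrak n^2$, the converse holds.*

*Proof.* Suppose $\bar ae_i\in\mathfrak mZ$. Then $ae_i=\sum_jx_jw_j+b$, where $b\in IS^n$ and the vectors $w_j\in S^n$ satisfy $x\cdot w_j\in I$. Taking the dot product with $x$ gives $ax_i\in\mathfrak nI$.

Conversely, suppose $ax_i\in\mathfrak nI$, say $ax_i=x\cdot b$ with $b\in IS^n$. By Fact 2,
$$ae_i-b=Cx\qquad\text{with $C$ alternating.}$$
For $j\ne i$, the $j$th coordinate reads $\sum_lc_{jl}x_l=-b_j\in\mathfrak n^2$. The $x_l$ form a basis of $\mathfrak n/\mathfrak n^2$, so the $j$th row of $C$ vanishes modulo $\mathfrak n$. Since $C$ is alternating, its $i$th row vanishes modulo $\mathfrak n$ too. Hence
$$\bar ae_i=\sum_{j<l}\bar c_{jl}(\bar x_le_j-\bar x_je_l)\in\mathfrak mZ.\qquad\square$$

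**Proof of Theorem B.** Put $J=(I:\mathfrak n)$. By definition,
$$I\text{ is not Burch}\iff ax_i\in\mathfrak nI\ \text{ for all }a\in J\text{ and all }i.\tag{1}$$
The vectors $\bar ae_i$ with $a\in J$ generate $\operatorname{Soc}R^n$ and lie in $Z$, so they generate $\operatorname{Soc}Z$. As the kernel of a surjection $R^n\to\mathfrak m$, the module $Z$ is the direct sum of $\Omega^2_Rk$ and a free module. Since $R$ is not a field, Fact 1 gives
$$k\text{ is not a summand of }\Omega_R^2k\iff\bar ae_i\in\mathfrak mZ\ \text{ for all }a\in J\text{ and all }i.\tag{2}$$
By the Lemma, the conditions in (2) imply those in (1). This proves the first assertion.

Now let $S$ be regular and $I$ not Burch. If there is $y\in I\setminus\mathfrak n^2$, replace $S,I,J$ by $S/(y),I/(y),J/(y)$. This lowers $\dim S$ and preserves regularity, the ring $R$, and the equalities $J=(I:\mathfrak n)$ and $\mathfrak nJ=\mathfrak nI$. So we may assume $I\subseteq\mathfrak n^2$. The Lemma then shows that the conditions in (1) imply those in (2). $\square$

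**Proof of Theorem A.** Since $\Omega^2_{\widehat R}k\cong\widehat R\otimes_R\Omega^2_Rk$, Fact 1 lets us assume that $R$ is complete. By Cohen's theorem, $R$ has a presentation $S/I$ with $S$ regular local. In every such presentation $I\neq\mathfrak n$, so Theorem B says that $I$ is Burch if and only if $k$ is a direct summand of $\Omega^2_Rk$. $\square$

## 4. Two complements

Neither of the following is used above.

**Why coordinate vectors matter.** The converse in the Lemma fails for general socle vectors. Take $S=k[[x_1,x_2]]$, $I=\mathfrak n^2$ and $v=(x_2,-x_1)$. Then $\bar v\in\operatorname{Soc}Z$ and $x\cdot v=0$, but $\bar v\notin\mathfrak mZ=0$. The argument in [DKT] handles arbitrary socle vectors, and it excludes such examples by treating the case $(I:\mathfrak n)\not\subseteq\mathfrak n^2$ separately. Coordinate vectors already generate the socle, and for them there is no exception.

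**Arbitrary modules.** Replacing the row $x$ by a matrix in the first half of the Lemma also proves the companion theorem of [DKT]. Write $I_1(A)$ for the ideal generated by the entries of a matrix $A$.

**Theorem C** ([DKT, Theorem 4.5]). *Let $(R,\mathfrak m,k)$ be Burch of depth zero and not a field, and let $(F,\partial)$ be a minimal free resolution of a module $M$. Then $\sum_{i\ge1}I_1(\partial_i)=\mathfrak m$ if and only if $k$ is a direct summand of $\Omega^rM$ for some $r\ge2$.*

*Proof.* If $k$ is a summand of $\Omega^rM$, then in suitable bases $\partial_{r+1}$ has a minimal presentation of $k$ as a block. Hence $I_1(\partial_{r+1})=\mathfrak m$.

Conversely, assume $\sum_iI_1(\partial_i)=\mathfrak m$. After completing, write $R=S/I$ with $I$ Burch, and put $J=(I:\mathfrak n)$. Then $J\subseteq\mathfrak n$, because $R$ is not a field. Lift each $\partial_i$ to a matrix $A_i$ with entries in $\mathfrak n$.

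Suppose that $k$ is not a summand of $\Omega^{i+1}M=\ker\partial_i$ for any $i\geq1$. Minimality gives $\operatorname{Soc}F_i\subseteq\ker\partial_i$, so $\operatorname{Soc}F_i\subseteq\mathfrak m\ker\partial_i$ by Fact 1. Thus, for each $a\in J$ and each basis vector $e$, we can write
$$ae=\sum_jx_jw_j+b,$$
where $b$ and all $A_iw_j$ have entries in $I$. Applying $A_i$ yields $J\,I_1(A_i)\subseteq\mathfrak nI$. Therefore
$$\mathfrak nJ=\Bigl(I+\sum_iI_1(A_i)\Bigr)J\subseteq\mathfrak nI,$$
contradicting that $I$ is Burch. $\square$

## References

[B] L. Burch, *On ideals of finite homological dimension in local rings*, Proc. Cambridge Philos. Soc. 64 (1968).

[DE] H. Dao and D. Eisenbud, *Burch index, summands of syzygies and linearity in resolutions*, Bull. Iranian Math. Soc. 49 (2023).

[DKT] H. Dao, T. Kobayashi and R. Takahashi, *Burch ideals and Burch rings*, Algebra & Number Theory 14 (2020). Numbering here follows the arXiv version of May 2019.

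[KV] A. Kustin and A. Vraciu, *Totally reflexive modules over rings that are close to Gorenstein*, J. Algebra 571 (2021).

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
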